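\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\Fas}{\mathcal F^{\rm as}}
\newcommand{\Fb}{\mathcal F^{\rm b}}
\newcommand{\Fbl}{\mathcal F^{\rm bl}}
\newcommand{\FL}{\mathcal F^{\mathcal L}}
\newcommand{\FK}{\mathcal F^{\mathcal K}}
\newcommand{\FT}{\mathcal F^{\mathcal T}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\em #2}\par\nopagebreak\smallskip}

\begin{document}

\title[Finite type invariants of arbitrary 3-manifolds]{Finite type invariants of arbitrary 3-manifolds, the mapping class group and boundary links}
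\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Levine showed that six filtrations, defined by links and by subgroups of the mapping class group, agree up to reindexing and closure on the rational span of integral homology spheres. We compare them for all compact oriented 3-manifolds. Over the integers, and with no closure, algebraically split links, boundary links, Lagrangian twists and the Johnson kernel always give the same finite type invariants, and we find the optimal conversion of degrees. The Torelli group gives the same invariants when the first homology has two generators, but not in general when it has three. Rationally, the six filtrations coincide exactly when the first Betti number is zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Ohtsuki \cite{Oh} defined finite type invariants of integral homology spheres by surgery on algebraically split links, and Garoufalidis \cite{Ga} proposed boundary links instead. Garoufalidis and Levine \cite{GL} added blinks and three subgroups of the mapping class group. They proved that the six filtrations agree over $\Q$ after reindexing, provided that two of them are replaced by their closures. Garoufalidis, Goussarov and Polyak \cite{GGP} removed the closures and replaced $\Q$ by $\Z[1/2]$, still for integral homology spheres.

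Two of these theories have since been developed for all 3-manifolds: that of algebraically split links by Cochran and Melvin \cite{CM}, and that of blinks, in the form of Y-graphs, by Goussarov and Habiro \cite{GGP,Ha}. Habiro \cite[\S8.4.3]{Ha} announced that finite type invariants of the second kind are of finite type of the first kind. The converse fails, because blink surgery can change triple cup products; see \cite[\S1.2]{GGP} and \cite[Remark 3.30]{Ma2}. In this paper we determine how much of the theorem of Garoufalidis and Levine survives when there is no hypothesis on the manifold.

\subsection{Filtrations from links and from surfaces}
Our 3-manifolds are compact, connected and oriented, and their boundaries are parametrized. Diffeomorphisms respect these data. Let $\M$ be the free {\em abelian group} on all diffeomorphism classes.

A framed link $L\subset M$ is {\em admissible} \cite{CM} if its components are null-homologous, their linking numbers vanish, and the framings are $\pm1$. Put
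$$[M,L]=\sum_{L'\subseteq L}(-1)^{|L'|}M_{L'},$$
where $M_{L'}$ is the result of surgery. These brackets, for $|L|=n$, span a subgroup $\Fas_n\subseteq\M$. Those for which the components bound disjoint Seifert surfaces span $\Fb_n$. A {\em blink} is a link divided into pairs which bound disjoint connected oriented surfaces, each pair being framed $(+1,-1)$ relative to its surface. The alternating sums over the sets of pairs of $n$-pair blinks span $\Fbl_n$.

Next let $\Sigma\subset M$ be a closed connected separating surface, with a chosen side $M_+$. Let $\mathcal T$ be its Torelli group, $\mathcal K$ the group generated by separating Dehn twists (the Johnson kernel), and $\mathcal L$ the group generated by twists about curves that are null-homologous in $M_+$. Cutting and regluing along $\Sigma$ maps their integral group rings to $\M$. The images of the $n$th powers of the augmentation ideals, for all $M$ and $\Sigma$, span $\FT_n$, $\FK_n$ and $\FL_n$. The first part of the theorem of \cite{GL} carries over with its proof.

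\begin{proposition}\label{p.surf}
For $n\ge1$ we have $\FL_n=\Fas_n$, $\FK_n=\Fb_n$ and $\FT_n=\Fbl_n$. Moreover $\Fb_n\subseteq\Fbl_n$ and $\Fb_n\otimes\Q\subseteq\Fbl_{2n}\otimes\Q$.
\end{proposition}

Write $M\sim N$ if the two manifolds are related by admissible surgeries. For closed manifolds this means that they have the same homology, linking form and triple cup products \cite{CGO}. Let $\M(M)$ be the span of the class of $M$, and for each of the six filtrations put
$$\mathcal F_n(M)=\mathcal F_n\cap\M(M).$$
The groups $\Fas_n$ and $\Fb_n$ are the direct sums of these pieces. For blinks, intersecting with $\M(M)$ removes the obstruction from cup products mentioned above. The setting of \cite{GL} is $\M(S^3)\otimes\Q$.

\subsection{Statement of the results}
Our main result has no hypothesis on the manifold or on the coefficients.

\begin{theorem}\label{t.main}
For every compact oriented 3-manifold $M$ and every $m\ge1$,
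$$\Fas_{3m-2}(M)\ \subseteq\ \Fb_m(M)\ \subseteq\ \Fas_m(M).$$
\end{theorem}

The second inclusion is obvious. Cochran and Melvin \cite[Theorem 2.1]{CM} proved that the groups $\M(M)/\Fas_n(M)$ are finitely generated, so we obtain the following.

\begin{corollary}
The filtrations $\Fas$, $\Fb$, $\FL$ and $\FK$ have the same finite type invariants with values in any abelian group. An invariant of type $d$ for boundary links is of type $3d$ in the sense of Cochran and Melvin. The groups $\M(M)/\Fb_m(M)$ are finitely generated.
\end{corollary}

For the remaining two filtrations there is a threshold. Let $E_r$ be the exterior of the trivial $r$-component link in $S^3$, so that $H_1(E_r)=\Z^r$.

\begin{theorem}\label{t.blink}
\begin{itemize}
\item[(a)] If $H_1(M;\Z)$ is generated by $r\le2$ elements, then for all $k$
$$\Fbl_k(M)\subseteq\Fas_{\lceil(3-r)k/2\rceil}(M).$$
Hence all six filtrations of $\M(M)$ have the same finite type invariants.
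\item[(b)] There is no $k$ with $\Fbl_k(E_3)\subseteq\Fas_2(E_3)$, even over $\Q$.
\end{itemize}
\end{theorem}

The case $r=0$ of (a) goes back to \cite{GL,GGP}. We next decide when the filtrations are actually equal.

\begin{theorem}\label{t.rat}
Take rational coefficients.
\begin{itemize}
\item[(a)] If $b_1(M)=0$, then $\Fb_m(M)=\Fbl_{2m}(M)=\Fas_{3m}(M)$ for all $m$.
\item[(b)] If $b_1(M)=1$, then $\Fb_m(M)\subseteq\Fas_{2m}(M)$ for all $m$.
\item[(c)] If $b_1(M)\ge1$ and $c>2$, then $\Fb_m(M)\not\subseteq\Fas_n(M)$ for some $m,n$ with $n<cm$.
\end{itemize}
\end{theorem}

\begin{corollary}
The six subspaces of $\M(M)\otimes\Q$ spanned by
$$\begin{array}{|c|c|c|}\hline
\FK_m(M)&\FT_{2m}(M)&\FL_{3m}(M)\\ \hline
\Fb_m(M)&\Fbl_{2m}(M)&\Fas_{3m}(M)\\ \hline
\end{array}$$
are equal for every $m\ge1$ if and only if $b_1(M)=0$. Among closed manifolds, this characterizes the rational homology spheres.
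\end{corollary}

Finally, the constants above are optimal.

\begin{theorem}\label{t.sharp}
\begin{itemize}
\item[(a)] For every $M$ there is a $c$ such that $\Fas_{3m}(M)\not\subseteq\Fb_{m+c}(M)$ for all $m$.
\item[(b)] For all $r$ and all $m\ge1$ we have $\Fas_{3m-3}(E_r)\not\subseteq\Fb_m(E_r)$. For $r\le2$, neither $\Fb_m(E_r)$ nor $\Fbl_{2m}(E_r)$ lies in $\Fas_{(3-r)m+1}(E_r)$. Both statements hold even over $\Q$.
\end{itemize}
\end{theorem}

\subsection{Plan of the proof}
Section \ref{s.prelim} collects identities and known facts. Theorem \ref{t.main} is proved in section \ref{s.main}. The main new step is an exact normal form for admissible links, derived from Putman's generators of the Torelli group. It attaches to a link graphs of valence at most three, in which {\em a matching is a boundary link}. This gives $\Fas_{5m}\subseteq\Fb_m$ at once. We may then work in the graded groups, where the Tutte--Berge formula gives the optimal constant. Section \ref{s.blink} proves theorems \ref{t.blink} and \ref{t.rat}(b), section \ref{s.rat} the rest of theorem \ref{t.rat}, and section \ref{s.sharp} theorem \ref{t.sharp}.

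\subsection{Questions}
We leave two points open.

\begin{question}
For a given $M$ with $b_1(M)\ge2$, what is the supremum of the $c$ such that $\Fb_m(M)\subseteq\Fas_{\lfloor cm\rfloor}(M)$ rationally for all $m$? It lies between $1$ and $2$, and equals $1$ for $E_2$.
\end{question}

\begin{question}
Which closed manifolds behave like $E_3$ in theorem \ref{t.blink}(b)?
\end{question}

\section{Links, surfaces and Y-graphs}\label{s.prelim}

\subsection{Some identities in $\M$}
If $L\cup J$ is admissible and $J$ has components $J_1,\dots,J_s$, then telescoping gives
\begin{equation}\label{e.tel}
[M,L]-[M_J,L]=\sum_{t=1}^s[M_{J_1\cup\dots\cup J_{t-1}},L\cup J_t]\equiv\sum_{t=1}^s[M,L\cup J_t]\pmod{\Fas_{|L|+2}}.
\end{equation}
Surgeries on two oppositely framed parallels of a knot cancel. So reversing one framing of an $n$-component link changes the sign of its bracket modulo $\Fas_{n+1}$.

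A {\em Torelli surgery} removes a handlebody $V\subset M$ and reglues it by a map that acts trivially on $H_1(\partial V)$. By Mayer--Vietoris, it preserves the first homology of any submanifold containing $V$, together with the classes of curves outside $V$. In particular it preserves the admissibility of links outside $V$.

Surgery on an admissible knot, or on a pair of a blink, is a Torelli surgery on the thickened Seifert surface. Hence all our filtrations split as direct sums over the classes of manifolds related by Torelli surgeries. We use this without further comment.

We also use the following {\em locality principle}. Let $L\subset M$ be admissible, and let $W_1,\dots,W_k$ be disjoint submanifolds of its exterior. Let $z_i$ be a linear combination of manifolds obtained from $W_i$ by Torelli surgeries, and substitute the $z_i$ for the $W_i$ multilinearly in $[M,L]$. If $z_i\in\Fas_{n_i}$, the result lies in $\Fas_{|L|+\sum n_i}$, because a knot that is null-homologous in $W_i$ links nothing outside $W_i$. For empty $L$ the same holds with $\Fb$ or $\Fbl$ in place of $\Fas$.

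\subsection{Proof of proposition \ref{p.surf}}
We follow \cite{GL}. The group $\mathcal T$ is generated by bounding pair maps and separating twists \cite{Po}. In each of the three groups, the $n$th power of the augmentation ideal is spanned by products of at least $n$ factors $1-s$, where $s$ is a generator or its inverse. Place the factors on parallel copies of $\Sigma$. A Dehn twist is a surgery with framing $\pm1$ relative to the surface. So the product maps to the bracket of an admissible link, a boundary link or a blink, respectively. Here a bounding curve is made into a pair by puncturing its surface, which also shows that $\Fb_n\subseteq\Fbl_n$.

Conversely, given an admissible link, let $\Sigma$ be the connected sum of the tori around its components, with $M_+$ the outer side. Given a boundary link or a blink, let $\Sigma$ be the connected sum of the boundaries of the thickened Seifert surfaces. In each case the bracket is the image of a product $(1-s_1)\cdots(1-s_n)$.

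In genus at least three, Johnson \cite{Jo2} showed that $s\in\mathcal K$ implies $s^2\in[\mathcal T,\mathcal T]$. Then $2(1-s)=(1-s^2)+(1-s)^2$ lies in the square of the augmentation ideal of $\mathcal T$. We may always add handles to $\Sigma$, so $2\Fb_1\subseteq\Fbl_2$. Locality gives $2^n\Fb_n\subseteq\Fbl_{2n}$. \qed

\subsection{A review of Y-graphs}
We use Y-graphs and tree claspers as in \cite{GGP,Ha}. A Y-link is a disjoint union of Y-graphs. With the usual orientation convention, a Y-link $G\subset E$ has a {\em class}
$$\mu(G)=\sum\ell_1\wedge\ell_2\wedge\ell_3\in\Lambda^3H_1(E),$$
where the sum is over the components and the $\ell_i$ are the leaves. Every element is a class. We need four known facts.

\begin{itemize}
\item[(Y1)] Surgery on a Y-graph is a Torelli surgery on its neighborhood, and every Torelli surgery is realized by a Y-link in the handlebody. The group $\Fbl_k$ is spanned by the alternating sums $[M,G]$ for $k$-component Y-links $G$ \cite{GGP,Ha}.
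\item[(Y2)] Surgery on a tree clasper has no effect if one of its leaves is zero-framed and bounds a disc that meets nothing else. An edge may be replaced by two zero-framed leaves forming a Hopf link \cite{GGP,Ha}.
\item[(Y3)] Let $V=S\times[0,1]$, where the surface $S$ has one boundary component. The first Johnson homomorphism of the homology cylinder $V_G$ is $\mu(G)$, up to a universal sign. Homology cylinders with the same first Johnson homomorphism differ by twisting embedded surfaces by elements of the Johnson kernel \cite{MM1,MM2}. Thus $\mu(G)=\mu(G')$ implies $V_G\sim V_{G'}$.
\item[(Y4)] (IHX.) Let $W$ be a handlebody with homology basis $a,b,c,d$. There are disjoint tree claspers $T_1,T_2,T_3$, realizing the oriented two-vertex trees $(a,b;c,d)$, $(b,c;a,d)$ and $(c,a;b,d)$, such that $W_{T_1\cup T_2\cup T_3}$ is related to $W$ by surgeries on tree claspers with three vertices \cite{GGP,Ha}; see \cite[\S2]{Me} for this form.
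\end{itemize}

A crossing change in a Y-link, or the insertion of a full twist, is effected by surgery on a trivial $\pm1$-framed link in a small ball. That link remains admissible after surgery on the Y-link.

\begin{lemma}\label{l.class}
In any 3-manifold $E$, if $\mu(G)=\mu(G')$ then $E_G\sim E_{G'}$.
\end{lemma}

\begin{proof}
Choose a handlebody $V\subset E$ of even genus which contains $G$ and $G'$ and carries $\pi_1(E)$. The kernel of $\Lambda^3H_1(V)\to\Lambda^3H_1(E)$ is spanned by elements $z\wedge a\wedge b$, where $z$ is the class of a loop that is null-homotopic in $E$. So (Y3) gives $E_{G'}\sim E_{G\cup G''}$, where each component of $G''$ has a leaf that is null-homotopic in $E$. Crossing changes and twists make these leaves trivial, and then (Y2) removes $G''$.
\end{proof}

\section{Comparison of the AS and B filtrations}\label{s.main}

\subsection{A normal form for admissible links}

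\begin{lemma}\label{l.heeg}
Let $L\subset M$ be admissible, with $n$ components. There is a Heegaard splitting $M=U\cup_\Sigma C$ of genus $g\ge3$, with $U$ a handlebody and $C$ a compression body containing $\partial M$, and a complete system of meridians $a_1,\dots,a_g$ of $U$, with the following property. After an isotopy, $L$ lies on $\Sigma$, we have $|L_i\cap a_j|=\delta_{ij}$, and each $L_i$ is null-homologous in $C$.
\end{lemma}

\begin{proof}
Form $U$ by adding enough 1-handles to a tubular neighborhood of $L$. Let $a_1,\dots,a_n$ be meridians of $L$, and let the other $a_j$ be meridians of the added handles outside a maximal tree. The first homology of the exterior of $L$ is $H_1(C)/\langle a_{n+1},\dots,a_g\rangle$.

Push each $L_i$ to its preferred longitude on $\Sigma$. By admissibility, its class in $H_1(C)$ is a combination of the $a_j$ with $j>n$. The complement in $\Sigma$ of all these curves is connected. So we can slide $L_i$ over such an $a_j$, with either sign, keeping the same pattern of intersections. This is an isotopy of $L$ in $U$, and finitely many slides kill the classes.
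\end{proof}

The next lemma is a form of a theorem of Putman; compare also \cite{CP}.

\begin{lemma}\label{l.gen}
Let $X_1,\dots,X_g$ be disjoint one-holed tori in a closed surface $\Sigma$ of genus $g\ge3$. Its Torelli group is generated by elements each of which is supported in a neighborhood, with connected boundary, of at most three of the $X_i$ joined by arcs missing the others.
\end{lemma}

\begin{proof}
By \cite[Theorem B]{Pu}, the group is generated by its elements supported in the surfaces $R$ obtained by deleting all but three of the $X_i$. Capping $\partial R$ with discs sends such an element to the Torelli group of a closed surface of genus three. Every element of that group is the image of a Torelli element supported near the three tori joined by two arcs.

The kernel of capping consists of the framed pure braids of the caps. It is generated by twists about curves enclosing one or two caps in the planar part, and by maps which push a cap along an arc to one of the three tori, around a simple curve in it, and back. Each of these acts trivially on $H_1(\Sigma)$ and is supported near at most two of the $X_i$ joined by an arc.
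\end{proof}

\begin{definition}
A {\em presentation} $(N,D,\V)$ consists of a 3-manifold $N$, disjoint discs $D_1,\dots,D_n$ whose boundaries form a $\pm1$-framed link $O$, and a finite set $\V$ of disjoint handlebodies in $N-O$, each with a Torelli regluing. The handlebodies meet the $D_i$ transversely in discs, called {\em piercings}. The presentation describes the admissible link $O$ in the reglued manifold $N_\V$, and its bracket is $[N_\V,O]$.
\end{definition}

\begin{proposition}\label{p.normal}
Every admissible link $L\subset M$ has a presentation in which each handlebody has at most three piercings.
\end{proposition}

\begin{proof}
Apply lemma \ref{l.heeg}. Write $C$ as a boundary connected sum of collars of the components of $\partial M$ and a handlebody $U'$. The kernel of $H_1(\Sigma)\to H_1(C)$ has a basis of meridians of $U'$, and handle slides realize any other basis by disjoint meridians. The classes $[L_i]$ are part of a basis, since the $a_i$ are dual to them. So there are disjoint discs $D_i\subset C$ whose boundaries $c_i$ are homologous in $\Sigma$ to the $L_i$.

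Extend both systems of curves to geometric symplectic bases with the same homology classes. This gives $f\in\mathcal T$ with $f(c_i)=L_i$. In $N=U\cup_fC$ the link $L\subset\partial U$ bounds the discs $D_i$. They meet a collar $\Sigma\times[0,1]\subset C$ in the annuli $c_i\times[0,1]$. We recover $(M,L)$ from $(N,L)$ by regluing along an interior level of the collar with an element of $\mathcal T$.

Choose the tori of lemma \ref{l.gen} so that $c_i\subset X_i$ for $i\le n$. Factor the regluing map into the generators of that lemma, and place the factors on different levels. The support of a factor has a spine which meets $\bigcup c_i$ in at most three points. After an isotopy, the factor is supported in a thin neighborhood $S$ of this spine. Since $\partial S$ is connected, regluing by it is a Torelli surgery on $S\times[t,t+\epsilon]$. This handlebody has at most three piercings.
\end{proof}

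\subsection{A linear bound}
The following is an exact version of Ohtsuki's braiding lemma; see \cite{Oh,GL2} and \cite[Lemma 2.5]{CM}.

\begin{lemma}\label{l.split}
The bracket of a presentation with $n$ discs is a sum of brackets of presentations with $n$ discs, each pierced at most twice. These have the same handlebodies, embedded in new ways that do not depend on the regluings, and no handlebody gains piercings.
\end{lemma}

\begin{proof}
Remove the piercings from $D_i$, leaving a planar surface. Surgery on $O_i=\partial D_i$ amounts to regluing along this surface by a Dehn twist about its outer boundary. The mapping class group of the surface is the framed pure braid group, which is generated by twists about curves enclosing one or two holes. Hence, relative to the handlebodies and the other discs, surgery on $O_i$ equals surgery on such curves $J_1,\dots,J_s$, lying in parallel copies of the surface.

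Apply the equality in \eqref{e.tel} with $L=O-O_i$, and in the $t$th term blow down $J_1,\dots,J_{t-1}$. This braids the handlebodies without changing $N$, and replaces $D_i$ by the subdisc bounded by $J_t$. Repeat for each $i$.
\end{proof}

\begin{lemma}\label{l.match}
If a presentation has $m$ discs, no two of which are pierced by the same handlebody, then its bracket lies in $\Fb_m$.
\end{lemma}

\begin{proof}
Let the discs be $D_1,\dots,D_m$. Let $W_i$ be a neighborhood of the union of $D_i$ and the handlebodies that pierce it. The $W_i$ are disjoint and miss $O_{m+1},\dots,O_n$. The preferred longitude of $O_i$ is null-homologous in $W_i-O_i$, and remains so after the regluings. So in $N_\V$ the knots $O_1,\dots,O_m$ bound disjoint Seifert surfaces that miss the other components. Now expand the bracket over the sublinks of $O_{m+1}\cup\dots\cup O_n$.
\end{proof}

\begin{proposition}\label{p.five}
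We have $\Fas_{5m}\subseteq\Fb_m$.
\end{proposition}

\begin{proof}
By proposition \ref{p.normal} and lemma \ref{l.split}, it suffices to consider presentations with at most three piercings per handlebody and two per disc. Each disc then shares a handlebody with at most four others. Out of $5m$ discs we can therefore choose $m$ as in lemma \ref{l.match}.
\end{proof}

\subsection{Relations in the graded groups}
Diagrammatic descriptions of $\Fas_n/\Fas_{n+1}$ are due to Ohtsuki, Garoufalidis and Levine \cite{Oh,GL2,GO} for homology spheres, and to Cochran and Melvin \cite[\S5]{CM} in general. We derive the integral relations that we need.

Fix $N$, put $H=H_1(N)$, and take $n\ge1$ disjoint oriented discs with $+1$-framed boundary $O$. Intersection numbers with the discs give a splitting
$$H_1(N-O)=H\oplus\Z x_1\oplus\dots\oplus\Z x_n.$$
For $\mu\in\Lambda^3H_1(N-O)$, choose a Y-link $G$ of class $\mu$ and put
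$$\Phi(\mu)=[N_G,O]\in\Fas_n/\Fas_{n+1}.$$
This does not depend on $G$, by \eqref{e.tel} and lemma \ref{l.class} applied to the exterior of $O$. All systems of $n$ ordered oriented discs are isotopic. So $\Phi$ does not depend on the discs, and it is invariant under permutations and sign changes of the $x_i$. By proposition \ref{p.normal} and (Y1), every bracket of an $n$-component admissible link is $\pm\Phi(\mu)$ for some $N$ and $\mu$.

Single out $x=x_i$, and let $H'$ be spanned by $H$ and the other $x_j$. Fix $\mu_0\in\Lambda^3H'$. For $\alpha,\beta\in\Lambda^2H'$ put
$$Q(\alpha)=\Phi(\mu_0+x\wedge\alpha),\qquad B(\alpha,\beta)=Q(\alpha+\beta)-Q(\alpha)-Q(\beta).$$

\begin{lemma}\label{l.quad}
The map $B$ is bilinear, $B(\alpha,\alpha)=2Q(\alpha)$, and $Q(t\alpha)=t^2Q(\alpha)$ for $t\in\Z$. For all $a,b,c,d\in H'$,
\begin{equation}\label{e.ihx}
B(a\wedge b,c\wedge d)+B(b\wedge c,a\wedge d)+B(c\wedge a,b\wedge d)=0.
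\end{equation}
\end{lemma}

\begin{proof}
Represent $\mu_0$ by a Y-link $G_0$ missing $D_i$. Surgery on $O_i$ then has no effect, so $Q(0)=0$. Changing the sign of $x$ gives $Q(-\alpha)=Q(\alpha)$.

For $j=1,2,3$, represent $x\wedge\alpha_j$ by Y-graphs which meet $D_i$ only in their first leaves, of class $x$. Arrange that these intersections lie in the $j$th of three disjoint subdiscs. The lantern relation and \eqref{e.tel} give
$$Q(\alpha_1+\alpha_2+\alpha_3)=\sum_{j<k}Q(\alpha_j+\alpha_k)-\sum_jQ(\alpha_j).$$
So $B$ is bilinear. Then $0=Q(\alpha-\alpha)=2Q(\alpha)-B(\alpha,\alpha)$, and $Q(t\alpha)=t^2Q(\alpha)$ follows.

For \eqref{e.ihx}, take a handlebody $W$ which contains $D_i$, misses $G_0$ and $O-O_i$, and has four handles representing $a,b,c,d$. By locality we may suppose that $N=W$, $n=1$ and $\mu_0=0$.

Represent $x\wedge a\wedge b$ and $x\wedge c\wedge d$ by Y-graphs whose first leaves are zero-framed meridians of $O$. Do $+1$-surgery on $O$, and $-1$-surgery on small circles around the two points where these leaves meet the disc. The two leaves become a zero-framed Hopf link. So by \eqref{e.tel} and (Y2),
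$$B(a\wedge b,c\wedge d)\equiv W-W_T\pmod{\Fas_2},$$
where $T$ is the tree clasper obtained by joining the Y-graphs. Any tree clasper with two vertices arises in this way. Up to one overall sign, the left side of \eqref{e.ihx} is therefore $\sum_j(W-W_{T_j})$, with the $T_j$ of (Y4). Surgery on $T_j$ is a composite of admissible surgeries in its neighborhood. By locality the sum is congruent to $W-W_{T_1\cup T_2\cup T_3}$ modulo $\Fas_2$.

By (Y4), it remains to show that $W'_T-W'\in\Fas_2$ for a tree clasper $T$ with three vertices in any $W'$. Replace the two inner edges of $T$ by Hopf links. Unlinking either or both of them makes the surgery trivial, by (Y2). So $W'_T-W'$ is the second difference for these two crossing changes, and it lies in $\Fas_2$ by \eqref{e.tel}.
\end{proof}

\subsection{Proof of theorem \ref{t.main}}
By proposition \ref{p.five}, it suffices to prove that
\begin{equation}\label{e.goal}
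\Fas_n\subseteq\Fb_m+\Fas_{n+1}\qquad\text{for all }n\ge3m-2.
\end{equation}

\step{1}{Reduction to graphs of valence at most three.}
A {\em diagram} $\Gamma$ is a finite set of vertices, each with three cyclically ordered half-edges, labeled by elements of $H\cup\{x_1,\dots,x_n\}$. Let $y_v$ be the wedge product of the labels at $v$. As with the white vertices of \cite{GL}, put
$$\langle\Gamma\rangle=\sum_{\Gamma'\subseteq\Gamma}(-1)^{|\Gamma|-|\Gamma'|}\,\Phi\Big(\sum_{v\in\Gamma'}y_v\Big).$$
By inclusion and exclusion, these elements, for all $N$, span $\Fas_n/\Fas_{n+1}$.

Clearly $\langle\Gamma\rangle=0$ if some $y_v=0$. By lemma \ref{l.quad}, it also vanishes if some $x_i$ occurs at no vertex, or at three or more. If $x$ occurs at exactly two vertices, with $y_v=x\wedge\alpha$ and $y_w=x\wedge\beta$, then $\langle\Gamma\rangle$ is an alternating sum of values $B(\alpha,\beta)$ for various $\mu_0$. It therefore changes sign with the cyclic order at $v$, and satisfies \eqref{e.ihx}.

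So suppose that each $x_i$ occurs once, or twice at different vertices. Regard $x_i$ as an edge, adding a univalent endpoint in the first case. We get a graph with $n$ edges, no loops, and valences at most three.

\step{2}{If the graph has $m$ disjoint edges, then $\langle\Gamma\rangle$ lies in the image of $\Fb_m$.}
Realize the vertices by Y-graphs so that a leaf labeled $x_i$ meets $D_i$ once, and nothing else meets the discs. Lemma \ref{l.match} then applies to every term of $\langle\Gamma\rangle$.

\step{3}{Otherwise there is a set $C$ of vertices of $\Gamma$ in which all half-edges but one belong to edges inside $C$.}
By the Tutte--Berge formula \cite{LP}, there is a set $X$ of vertices such that the largest number of disjoint edges is $|X|+\sum_C\lfloor|C|/2\rfloor$. Here $C$ runs over the components that remain when $X$ is deleted. If $C$ has $e(C)$ edges, then
$$3|X|+\sum_Ce(C)\ \ge\ n\ >\ 3(m-1)\ \ge\ 3|X|+3\sum_C\lfloor|C|/2\rfloor.$$
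Thus $e(C)>3\lfloor|C|/2\rfloor$ for some $C$. As $2e(C)\le3|C|$, this forces $2e(C)=3|C|-1$. Such a $C$ contains none of the added univalent vertices, and has the required property.

\step{4}{For such a diagram, $\langle\Gamma\rangle=0$.}
This is the usual argument for the vanishing of diagrams with one leg; compare \cite{Vo}. It needs no division by two. Let $v\in C$ carry the exceptional half-edge, with label $u$, and write $y_v=x\wedge e\wedge u$. Delete $v$, and change the remaining label $x$ to $u$. The half-edges of $C-v$ are now paired into edges, except for one, $h_1$, labeled $u$, and one, $h_2$, labeled $e$.

Let $h$ be a half-edge of $C-v$ with label $z$. Form $\Gamma_h$ by changing this label to $x$ and adding a vertex $(x,e,z)$. By \eqref{e.ihx}, the sum of the $\langle\Gamma_h\rangle$ over the three half-edges at a vertex is zero. Hence $\sum_h\langle\Gamma_h\rangle=0$.

Suppose that $h$ and $h'$ form an edge $z$. After exchanging the names $x$ and $z$, the diagrams $\Gamma_h$ and $\Gamma_{h'}$ differ only in the cyclic order at the new vertex. So their terms cancel. The term of $h_2$ vanishes because $x\wedge e\wedge e=0$. The only term left is that of $\Gamma_{h_1}=\Gamma$.

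This proves \eqref{e.goal} and the theorem. \qed

\section{The BL filtration}\label{s.blink}

\subsection{A mixed filtration}
Fix $q\ge1$ and take coefficients in a subring of $\Q$ that contains $1/q$. Call a Y-link in $N$ {\em divisible} if the classes of its leaves lie in $qH_1(N)$. Let $\N^{n,k}$ be spanned by the sums
$$[N,L,G]=\sum_{L'\subseteq L,\ G'\subseteq G}(-1)^{|L'|+|G'|}N_{L'\cup G'},$$
where $L$ is admissible with $n$ components and $G\subset N-L$ is a divisible Y-link with $k$ components. These groups decrease in both indices, and $\N^{n,k}\subseteq\Fas_n$.

\begin{lemma}\label{l.local}
For every $p$ we have $\Fas_1\subseteq\N^{1,1}+\Fas_p$. If $2$ is invertible, then $\Fas_1\subseteq\N^{1,2}+\Fas_p$.
\end{lemma}

\begin{proof}
For $n\ge1$, the group $\Fas_n/\Fas_{n+1}$ is spanned by elements $Q(\alpha)$. By lemma \ref{l.quad},
$$q^4Q(\alpha)=Q(q^2\alpha)-Q(0),\qquad 2q^4Q(\alpha)=B(q^2\alpha,q^2\alpha).$$
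The class $x\wedge q^2\alpha$ is a sum of terms $x\wedge qa\wedge qb$. Since $x$ is null-homologous in $N$, it is represented by a divisible Y-link. The right sides are thus a first and a second difference with respect to divisible Y-links. By telescoping, they lie in the images of $\N^{n,1}$ and $\N^{n,2}$. Apply this for $n=1,\dots,p-1$.
\end{proof}

\begin{proposition}\label{p.mixed}
Consider only manifolds for which $qH_1$ is generated by $r\le2$ elements. Then $\N^{0,k}\subseteq\Fas_p$, where $p=\lceil(3-r)k/2\rceil$.
\end{proposition}

\begin{proof}
It suffices to show that each generator $[N,L,G]$ of $\N^{n,k}$ lies in $\N^{n+1,k}+\Fas_p$ when $2n<(3-r)k$.

Take a presentation of $(N,L)$ and move $G$ off its handlebodies. Apply lemma \ref{l.split}, counting neighborhoods of the components of $G$ among the handlebodies. We may then assume that at most $2n$ leaves meet the discs. Some component $G_1$ therefore has $r+1$ leaves that miss them. The classes of these leaves in $H_1(N-L)=H\oplus\Z^n$ lie in $qH$, which has generators $h_1,\dots,h_r$.

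Let $W$ be the exterior of $L\cup(G-G_1)$. The kernel of $H_1(W)\to H_1(N-L)$ is generated by meridians of the leaves of $G-G_1$. A full twist on two strands, one from a leaf of $G_1$ and one from another component, is surgery on a small unknot. It changes $[N,L,G]$ by an element of $\N^{n+1,k}$, and it adds a meridian of either sign to the class of the leaf of $G_1$. So we may assume that the classes in $H_1(W)$ of our $r+1$ leaves lie in the span of chosen lifts of the $h_i$.

Now $\mu(G_1)=0$ in $\Lambda^3H_1(W)$. By lemmas \ref{l.class} and \ref{l.local},
$$W-W_{G_1}\in\N^{1,1}+\Fas_p.$$
Glue back the neighborhood of $L\cup(G-G_1)$ and take the alternating sum over its sublinks. The left side becomes $[N,L,G]$, and the right side goes into $\N^{n+1,k}+\Fas_p$.
\end{proof}

\subsection{Proof of theorems \ref{t.blink}(a) and \ref{t.rat}(b)}
For $q=1$ we have $\N^{0,k}=\Fbl_k$ by (Y1). This gives the inclusion in theorem \ref{t.blink}(a). In the other direction, $\Fas_{3m-2}\subseteq\Fb_m\subseteq\Fbl_m$.

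For theorem \ref{t.rat}(b), work over $\Q$ and let $q$ be the order of the torsion of $H_1(M)$, so that $r=1$. Apply lemma \ref{l.local} in disjoint neighborhoods of the Seifert surfaces of a boundary link. This gives $\Fb_m\subseteq\N^{0,2m}+\Fas_{2m}$, and proposition \ref{p.mixed} finishes the proof. \qed

\subsection{Proof of theorem \ref{t.blink}(b)}
Write $\gamma_j$ for the terms of the lower central series. A manifold in the class of $E_3$ is the exterior of an ordered oriented link in an integral homology sphere.

\step{1}{Milnor's invariant $\nu=\bar\mu(1123)$ is an integer-valued invariant on this class, and it vanishes on $\Fas_2(E_3)$.}
Let $N$ be such an exterior, with vanishing Milnor invariants of length at most three, and let $J\subset N$ be admissible. Modulo $\gamma_4$, the group $\pi_1(N-J)$ is generated by meridians $m_1,m_2,m_3$ of the link and $x_i$ of $J$. All linking numbers vanish, so all longitudes are products of commutators of words in these generators. Let $w_i(m,x)$ be the longitude of $J_i$.

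Describe a sublink $J'$ by its indicator $\sigma\in\{0,1\}^{|J|}$. In $\pi_1(N_{J'})$ we have $x_i\equiv w_i(m,1)^{\mp\sigma_i}$ modulo $\gamma_3$. Substituting this in a longitude of the link computes that longitude modulo $\gamma_4$. The Magnus expansion of the result has quadratic part independent of $\sigma$, and cubic part affine in $\sigma$. So the shorter invariants still vanish, and the second differences of $\nu$ are zero.

\step{2}{For each $k\ge2$, the invariant $\nu$ is nonzero on $\Fbl_k(E_3)\otimes\Q$.}
Let $F=\langle s,t\rangle$ be the free group of pure braids in which the third strand winds around the first two. Let $c(w)$ be the exterior of the closure of $w$, with boundary parametrized by meridians and preferred longitudes. Put $\alpha=[s,t]$ and $\beta=s\alpha s^{-1}$. Let $G$ be the free group they generate, and $I$ the augmentation ideal of $\Q G$.

The Borromean braid $\alpha$, its inverse and their conjugates arise from the trivial braid by Y-surgery. By locality, $c(I^k)\subseteq\Fbl_k\otimes\Q$.

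Put $\log w=-\sum_{0<j<k}(1-w)^j/j$. By the Malcev correspondence, the rational multiples of logarithms of elements of $G$ form a Lie algebra in $\Q G/I^k$. So there are $w\in G$ and an integer $d\ge1$ with
$$\log w\equiv d(\log\beta-\log\alpha)\pmod{I^k}.$$
Conjugate pure braids have the same closure. Hence $c(\log w)\in\Fbl_k\otimes\Q$.

Reduction modulo $I^2$ shows that $w\equiv(\beta\alpha^{-1})^d$ modulo $[G,G]\subseteq\gamma_4F$. Thus $w$ lies in $\gamma_3F$, and is congruent to $[s,[s,t]]^{\pm d}$ modulo $\gamma_4F$. The closures of its powers have vanishing linking and triple linking numbers. By Levine's theorem \cite{Lev} that such links are surgery equivalent to the trivial link, $c(\log w)\in\M(E_3)\otimes\Q$.

Finally, $\nu(c(w^j))$ is the coefficient of $S^2T$ in the Magnus expansion of $w^j$, where $s=1+S$ and $t=1+T$. This coefficient is $\pm dj$. So $\nu(c(\log w))=\pm d\neq0$. \qed

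\section{The role of the first Betti number}\label{s.rat}

Coefficients are rational in this section.

\subsection{Proof of theorem \ref{t.rat}(a)}
If $b_1(M)=0$, then $\partial M$ consists of spheres, which we cap off. We first show that
\begin{equation}\label{e.sum}
\M(M)=M\,\#\,\M(S^3)+\Fas_n(M)\qquad\text{for all }n.
\end{equation}
This is clear for $n=1$. For the inductive step, consider a generator $\Phi(\mu)$ of $\Fas_n(M)/\Fas_{n+1}(M)$. The group $H$ is finite, so
$$\mu=\mu'+\mu''+\sum_ix_i\wedge\alpha_i$$
with $\mu'\in\Lambda^3H$, $\mu''\in\Lambda^3\Z^n$ and the $\alpha_i$ of finite order. By lemma \ref{l.quad}, torsion does not affect the rational values of $Q$. Hence $\Phi(\mu)=\Phi(\mu'+\mu'')$. Realize $\mu''$ in a ball containing the discs, and $\mu'$ outside it. Then $\Phi(\mu)$ is the class of $N'\#y$, for some manifold $N'$ and some $y\in\Fas_n(S^3)$. Unless this class is zero, $N'\sim M$, and by locality it equals the class of $M\#y$. This proves \eqref{e.sum}.

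Let $Z$ be the Le--Murakami--Ohtsuki invariant of rational homology spheres, normalized to have constant term $1$ and to be multiplicative under connected sum. Truncate it to diagrams with fewer than $2m$ vertices. Then $Z$ vanishes on $\Fbl_{2m}$, by (Y1) and the splitting formulas of \cite{Ma1}. Its kernel on $\M(S^3)$ is $\Fas_{3m}(S^3)$, by Le's universality theorem \cite{Le}.

Theorem \ref{t.main} and proposition \ref{p.surf} give
$$\Fas_{3m}(M)\subseteq\Fb_m(M)\subseteq\Fbl_{2m}(M).$$
Let $z\in\Fbl_{2m}(M)$, and write $z=M\#y+z'$ with $z'\in\Fas_{3m}(M)$. Then $Z(M)Z(y)=Z(z-z')=0$. Since $Z(M)$ is invertible, $y\in\Fas_{3m}(S^3)$. Therefore $z\in\Fas_{3m}(M)$. \qed

\subsection{Proof of theorem \ref{t.rat}(c)}\label{s.alex}
Cochran and Melvin \cite{CM} obtained finite type invariants from Conway polynomials. We need such invariants for every positive Betti number, without a basis of homology, and we get them from classical invariant theory.

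\step{1}{We may assume that $M$ is closed.}
Close $M$ with handlebodies, chosen so that a given nonzero class in $H^1(M;\Z)$ extends over them. Call the result $\widehat M$. The induced map $\M(M)\to\M(\widehat M)$ preserves the filtrations. Seifert surfaces can be pushed off the added handlebodies. So the class of $M$ maps onto that of $\widehat M$, and $\Fb_m(M)$ maps onto $\Fb_m(\widehat M)$.

\medskip
For closed $N$, put $A=H_1(N)/{\rm torsion}\cong\Z^b$, where $b\ge1$. Let $\Delta_N\in\Z[A]$ be the Alexander polynomial, which is defined up to $\pm A$. The product $P_N=\Delta_N\overline{\Delta}_N$ has no ambiguity. Expand it by $a\mapsto\exp(a)$, and let $P_N^{(j)}\in S^j(A\otimes\Q)$ be the part of degree $j$. The {\em order} of a series is its lowest degree.

\step{2}{Let $L\subset N$ be admissible, and let $\sigma$ be the indicator of $L'\subseteq L$. Then $P^{(j)}_{N_{L'}}$ is a polynomial in $\sigma$ of degree at most $j+4$.}
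Let $n=|L|$ and use lemma \ref{l.heeg}. Now $C$ is a handlebody, and $\pi_1(N_{L'})$ is the quotient of $\pi_1(C)$ by the relators $a_iL_i^{\pm\sigma_i}$ for $i\le n$ and $a_i$ for $i>n$. For $i\le n$, the $i$th row of the Fox matrix over $\Z[A]$ has the form $R_i+\sigma_iR_i'$. The entries of $R_i'$ have positive order, because $L_i$ is null-homologous in $C$.

Delete a column whose generator has nontrivial class $u\in A$. Delete also a row, of index greater than $n$, whose dual handle of $U$ has nontrivial class $u'\in A$. Up to $\pm A$, the resulting minor $\delta(\sigma)$ is $(u-1)(u'-1)$ times the Milnor torsion of $N_{L'}$. That torsion is $\Delta$ if $b\ge2$, and $\Delta/(t-1)^2$ if $A=\langle t\rangle$; see \cite{Tu}. Thus $\delta\bar\delta=wP_{N_{L'}}$, where $w$ is independent of $\sigma$ and has order at most four.

In $\delta\bar\delta$, the coefficient of a monomial of degree $d$ in $\sigma$ has order at least $d$. The alternating sum over $\sigma$ kills the monomials of degree less than $n$. So $\sum_{L'}(-1)^{|L'|}P_{N_{L'}}$ has order at least $n-4$. Applying this to all sublinks of $L$ proves the claim.

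\step{3}{Some $N\sim M$ has $\Delta_N\ne0$.}
Let $\mathbb F$ be the fraction field of $\Z[A]$. We need $H_1(N;\mathbb F)=0$. If this fails, choose a null-homologous knot $K$ whose lift has nonzero class $[K]\in H_1(N;\mathbb F)$, and let $E$ be its exterior. By duality, the kernel of $\mathbb F^2=H_1(\partial E;\mathbb F)\to H_1(E;\mathbb F)$ is a line. Since $[K]\ne0$, this line is spanned by the meridian. Therefore $+1$-surgery on $K$ replaces $H_1(N;\mathbb F)$ by its quotient by $[K]$. Repeat until the dimension is zero.

\medskip
Fix such an $N$, and let $j_0$ be the order of $P_N$. Choose a basis $t_1,\dots,t_b$ of $A$, and put $\omega=\sum t_i^2\in S^2(A\otimes\Q)$.

\step{4}{If $2p>(b-1)j_0$, then some homogeneous $GL(A)$-invariant polynomial $\Theta$ on $S^{j_0+2p}(A\otimes\Q)$, of degree $d>0$, is nonzero at $P_N^{(j_0)}\omega^p$.}
It is enough to find an $SL_b$-invariant polynomial and square it. Suppose that there is none. The Hilbert--Mumford criterion, which holds over $\Q$ by \cite{Ke}, then gives a basis $e_1,\dots,e_b$ of $A\otimes\Q$ and weights $w_1\ge\dots\ge w_b$, with sum zero and $w_1>0$, such that every monomial of $P_N^{(j_0)}\omega^p$ has negative weight.

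The form $\omega$ is positive definite, so it contains $e_1^2$. Highest weights add under multiplication. Hence the product has highest weight at least
$$j_0w_b+2pw_1\ge(2p-(b-1)j_0)\,w_1>0,$$
a contradiction.

\step{5}{Conclusion.}
Put $j=j_0+2p$. The function $v(N')=\Theta(P^{(j)}_{N'})$ is well defined on the class of $M$. By step 2, it vanishes on $\Fas_n(M)$ for $n=d(j+4)+1$.

Put $m=dp$. In each of $m$ disjoint handlebodies in $N$, choose a link whose components represent $t_1,\dots,t_b$. Replace the neighborhood of each component by a trefoil exterior, in the way that preserves homology. This is achieved by admissible surgeries inside the handlebody. By locality, the alternating sum $z$ over the $2^m$ choices of handlebodies to modify lies in $\Fb_m(M)$.

Modifying $k$ of the handlebodies multiplies $P_N$ by
$$\prod_i(t_i-1+t_i^{-1})^{2k}=\exp\big(2k(\omega+\text{terms of higher degree})\big).$$
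So $P^{(j)}$ is a polynomial in $k$ with leading term $P_N^{(j_0)}(2k\omega)^p/p!$. Then $v$ is a polynomial in $k$ of degree exactly $m$, and $v(z)\ne0$. Hence $\Fb_m(M)\not\subseteq\Fas_n(M)$. Finally $n/m\le2+(j_0+5)/p$, which is less than $c$ for large $p$. \qed

\section{Sharpness of the bounds}\label{s.sharp}

Let $\Pi$ be the Poincar\'e sphere, obtained by $+1$-surgery on the Borromean rings. The bracket of this link is $S^3-\Pi$. So for every $N$,
$$z_m(N)=N\,\#\,(S^3-\Pi)^{\#m}\in\Fas_{3m}(N).$$

\subsection{Proof of theorem \ref{t.sharp}(a)}
We show that $z_m(N)\notin\Fb_{m+c}$ for a suitable $N\sim M$. Closing $M$ with handlebodies as in section \ref{s.alex}, we may assume that it is closed. Let $\zeta=e^{2\pi i/16}$, and put
$$v(N)=\sum_s\zeta^{R(N,s)}\in\Z[\zeta],$$
where $s$ runs over the spin structures and $R\in\Z/16$ is the Rochlin invariant.

Let $L$ be a boundary link with disjoint Seifert surfaces $F_i$. Surgery on $L'\subseteq L$ induces a bijection of spin structures. By the formula of Birman, Craggs, Johnson and Turaev (see \cite{Jo1} and \cite[\S6]{HM}), it changes $R$ by $8\sum_{i\in L'}{\rm Arf}(s|F_i)$. Hence $v(\Fb_m)\subseteq2^m\Z[\zeta]$.

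Given $\gamma\in H_1(M;\Z/2)$, plumb a band along $\gamma$ with a small Hopf band. The Arf invariant of this surface is an affine function of $s$ with linear part $\gamma$. So, up to signs, the values of $v$ after surgery on the boundaries of these surfaces are the Fourier coefficients of the nonzero function $s\mapsto\zeta^{R(M,s)}$. Thus $v(N)\ne0$ for some $N\sim M$.

Connected sum with $\Pi$ changes the sign of $v$, so $v(z_m(N))=2^mv(N)$. It remains to choose $c$ with $v(N)\notin2^c\Z[\zeta]$. \qed

\subsection{Proof of theorem \ref{t.sharp}(b)}
Regard $N\sim E_r$ as the exterior of a $+1$-framed admissible link $K$ in a homology sphere $\widehat N$. The Casson invariant $\lambda$ vanishes on $\Fas_4(S^3)$ and on $\Fb_2(S^3)$, and $\lambda(\Pi)=\pm1$; see \cite{Ho,Oh}. So $\lambda(\widehat N)^{m-1}$ vanishes on $\Fb_m(E_r)$. Its value on $z_{m-1}(E_r)$ is $\pm(m-1)!$, which proves the first statement.

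For $r\le2$, put $v(N)=\lambda([\widehat N,K])$. This vanishes on $\Fas_{4-r}(E_r)$ and on $\Fb_2(E_r)$. One admissible knot surgery turns $E_r$ into $\Pi$, a trefoil exterior or a Whitehead link exterior, for $r=0,1,2$ respectively. In each case $v$ changes by $\pm1$.

Let $L$ be the boundary link formed by $m$ parallels of that knot. Then $v^m([E_r,L])=\pm m!$, whereas $v^m$ vanishes on $\Fas_{(3-r)m+1}(E_r)$. This proves the statement for $\Fb_m$. The statement for $\Fbl_{2m}$ follows from proposition \ref{p.surf}. \qed

\end{document}
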